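\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Vxi}{\boldsymbol{\xi}}
\newcommand{\Vde}{\boldsymbol{\delta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem*{cor}{Corollary}

\title{A short construction of sign-changing solutions for the\\ one-dimensional non-local sinh-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DelaTorre, Mancini and Pistoia proved that the non-local sinh-Poisson equation on an interval has bubbling solutions with any prescribed number of alternating peaks, and with the same number of nodal regions. We give a short proof of their theorem. Once the exponential of the unknown is continued meromorphically to the unit disc, each peak becomes a pair of simple poles or zeros, and the solutions come from one application of the implicit function theorem. No Lyapunov-Schmidt reduction is needed. The argument also gives a real-analytic branch, and it proves the conjecture of the same authors on the critical points of the reduced energy.
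\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{Eq}
(-\Delta)^{\frac12}u=\lambda\left(e^{u}-e^{-u}\right)\ \text{ in } I:=(-1,1),\qquad u\equiv0\ \text{ on }\R\setminus I,
\end{equation}
for small $\lambda>0$. The harmonic extension of a solution satisfies $\partial_\nu v=2\lambda\sinh v$ on a segment of the boundary of a half-plane. This boundary condition is the Butler-Volmer law of corrosion modelling (see \cite{VX}).

When the condition is imposed on the whole boundary of a disc, Bryan and Vogelius \cite{BV} found exact solutions with alternating peaks. D\'avila, del Pino, Musso and Wei \cite{DDMW} obtained such solutions on all smooth bounded planar domains. For the local sinh-Poisson equation in the plane, sign-changing bubbling solutions are due to Bartolucci and Pistoia \cite{BP} and to Bartsch, Pistoia and Weth \cite{BPW}. Problem \eqref{Eq} was treated by DelaTorre, Mancini and Pistoia \cite{DMP} by a Lyapunov-Schmidt reduction. The same method underlies the later constructions \cite{CF,BCFP} for non-local Liouville equations.

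\medskip
Our purpose is to give a simpler proof of the main result of \cite{DMP}, of which we know no other proof. Below, $G_\xi$ is the Green function \eqref{Green}, and the nodal regions of $u$ are the connected components of $\{x\in I: u(x)\ne0\}$.

\begin{trm}\label{Main}
Let $k\ge1$ be an integer. There are $\lambda_0>0$, points $-1<\xi_1^*<\dots<\xi_k^*<1$ and weak solutions $u_\lambda$ of \eqref{Eq}, $0<\lambda<\lambda_0$, each with exactly $k$ nodal regions, such that, as $\lambda\to0$:
\begin{itemize}
\item for every $\eps>0$ and $j=1,\dots,k$,
\begin{equation}\label{blowup}
\sup_{(\xi_j^*-\eps,\,\xi_j^*+\eps)}(-1)^{j-1}u_\lambda\to+\infty;
\end{equation}
\item $u_\lambda\to2\pi\sum_{j=1}^k(-1)^{j-1}G_{\xi_j^*}$ in $C^\infty_{loc}(I\setminus\{\xi_1^*,\dots,\xi_k^*\})\cap C^{0,\frac12}_{loc}(\bar I\setminus\{\xi_1^*,\dots,\xi_k^*\})$.
\end{itemize}
\end{trm}

This is \cite[Theorem 1.1]{DMP}, except that no subsequence has to be extracted. To describe the solutions, let $X_0^{1/2}(I)$ be the space of functions in $H^{1/2}(\R)$ that vanish outside $I$, with norm $\|u\|:=\|(-\Delta)^{1/4}u\|_{L^2(\R)}$. For $g\in L^\infty(I)$, let $Tg\in X_0^{1/2}(I)$ be the weak solution of $(-\Delta)^{1/2}u=g$ in $I$. As in \cite{DMP}, the peaks are modelled on the projected bubbles
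\[
PU_{\delta,\xi}:=T\left(\frac{2\delta}{(\,\cdot-\xi)^2+\delta^2}\right),\qquad\delta>0,\ \xi\in I.
\]

\begin{trm}\label{Branch}
Let $k\ge1$ be an integer. There are $\lambda_0>0$ and real-analytic maps
\[
\lambda\mapsto\delta_j(\lambda)\in\R,\qquad\lambda\mapsto\xi_j(\lambda)\in I,\qquad\lambda\mapsto\ph_\lambda\in X_0^{\frac12}(I)\cap C^{0,\frac12}(\R),
\]
defined for $|\lambda|<\lambda_0$ and $j=1,\dots,k$, with the following properties:
\begin{itemize}
\item $\delta_j(0)=0$, $\ph_0=0$, and the points $\xi_j^*:=\xi_j(0)$ satisfy $-1<\xi_1^*<\dots<\xi_k^*<1$;
\item for $0<\lambda<\lambda_0$ we have $\delta_j(\lambda)>0$, and
$u_\lambda:=\sum_{j=1}^k(-1)^{j-1}PU_{\delta_j(\lambda),\xi_j(\lambda)}+\ph_\lambda$
is a weak solution of \eqref{Eq}.
\end{itemize}
\end{trm}

In particular, for small $\lambda$ the points $\xi_j(\lambda)$ stay away from each other and from $\pm1$, and $\|\ph_\lambda\|+\|\ph_\lambda\|_{L^\infty}=O(\lambda)$. Thus \cite[Theorem 1.2]{DMP} is recovered as well.

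The proof in \cite{DMP} inverts the linearized operator modulo an approximate kernel, with a bound that degenerates as $\lambda\to0$. It relies on the non-degeneracy of the Liouville bubble, a blow-up argument, $L^p$ error estimates, the Moser-Trudinger inequality and an expansion of the energy. We need none of these. We take the remainder $\ph$ holomorphic in the unit disc, so that its size is measured on the unit circle, far from the peaks. In this setting the problem is regular at $\lambda=0$, and the linearized operator acting on $\ph$ is the identity. Apart from textbook material, we use only the Green representation formula and the $C^{0,1/2}$ estimate for $T$. The method does depend on the analyticity of the equation, so it does not cover the non-analytic weights allowed in \cite{CF}.

The ansatz, the reduced energy $\F$ in \eqref{F}, and the way we split $I$ to count zeros are taken from \cite{DMP}. The closest precedent for the meromorphic structure is given by the exact solutions in \cite{BV}; see also the pole solutions of the Benjamin-Ono equation \cite{CLP}. Complex function theory was used by Weston \cite{W} to build large solutions of the planar Liouville equation. Applying the implicit function theorem directly at a singular limit, given a balanced and non-degenerate configuration, is an idea familiar from Traizet's work on minimal surfaces \cite{T}.

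\medskip
Section \ref{Sec:Prelim} collects the facts we need about $T$ and outlines the argument. Section \ref{Sec:Poles} replaces \eqref{Eq} with a system which is regular at $\lambda=0$. In Section \ref{Sec:Points} we show that $\F$ has a non-degenerate critical point, and in Section \ref{Sec:Proofs} we prove both theorems. The Appendix records how the conjecture stated at the end of \cite{DMP} follows.

\section{Notation and preliminary results}\label{Sec:Prelim}

We quote two standard facts. The first is \cite[Proposition 1.1]{RS}: there is $C>0$ such that $\|Tg\|_{C^{0,1/2}(\R)}\le C\|g\|_{L^\infty(I)}$ for all $g\in L^\infty(I)$. Since $\|Tg\|^2=\int_Ig\,Tg\,dx$, it follows that
\begin{equation}\label{Reg}
T:L^\infty(I)\to X_0^{\frac12}(I)\cap C^{0,\frac12}(\R)\quad\text{is bounded.}
\end{equation}
The second is the formula $Tg(x)=\int_IG(x,t)g(t)\,dt$ for $x\in I$ and $g\in C(\bar I)\cap C^\infty(I)$, where
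\begin{equation}\label{Green}
\begin{aligned}
G(\xi,x)=G_\xi(x)&:=H(\xi,x)-\frac1\pi\log|x-\xi|,\\
H(\xi,x)&:=\frac1\pi\log\left(1-\xi x+\sqrt{1-\xi^2}\sqrt{1-x^2}\right)
\end{aligned}
\end{equation}
for $\xi,x\in I$, and $G_\xi:=0$ outside $I$. See \cite{Bucur}, and \cite[Remark 2.11]{RS} for the equivalence of the notions of solution.

Let $\D\subset\mathbb C$ be the open unit disc. With principal branches, $H(\zeta,z)$ is defined for all $\zeta\in\D$ and $z\in\overline\D$. Indeed, $\re(1-\zeta z)\ge1-|\zeta|$ and both square roots lie in the sector $|\arg|\le\pi/4$, so the expression under the logarithm has real part at least $1-|\zeta|$. We also set
\[
y(z):=\sqrt{\frac{1+z}{1-z}}.
\]
Expanding $(y(z)+y(\zeta))^2/(y(z)^2-y(\zeta)^2)$, we find for distinct $z,\zeta\in\D$ and distinct $x,\xi\in I$ that
\begin{equation}\label{y}
\frac{y(z)+y(\zeta)}{y(z)-y(\zeta)}=\frac{e^{\pi H(\zeta,z)}}{z-\zeta},\qquad
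\pi G(\xi,x)=\log\left|\frac{y(x)+y(\xi)}{y(x)-y(\xi)}\right|.
\end{equation}
This leads to an exact formula for the projected bubbles.

\begin{lemma}\label{PU}
If $\zeta=\xi+i\delta\in\D$ and $\delta>0$, then
\[
PU_{\delta,\xi}(x)=\pi H(\zeta,x)+\pi H(\bar\zeta,x)-\log\left((x-\xi)^2+\delta^2\right),\qquad x\in I.
\]
\end{lemma}

\begin{proof}
Fix $x\in I$. The function $y$ maps the upper half-plane conformally onto the first quadrant. Its boundary values are positive on $I$ and imaginary on $\R\setminus\bar I$. Hence
\[
v(z):=\log\left|\frac{y(z)+y(x)}{y(z)-y(x)}\right|
\]
is harmonic in the upper half-plane, has boundary values $\pi G_x$, and satisfies $0\le v(z)\le C+\log^+(1/|z-x|)$. Apply Poisson's formula to the bounded function $v(\cdot+i\eps)$ and let $\eps\to0^+$. Dominated convergence gives
\[
2v(\zeta)=\int_I\frac{2\delta}{(t-\xi)^2+\delta^2}\,G(x,t)\,dt=PU_{\delta,\xi}(x).
\]
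By \eqref{y}, the left-hand side equals $2\pi\re H(\zeta,x)-\log|x-\zeta|^2$.
\end{proof}

Let $\A$ be the real Banach algebra of functions $f$ that are continuous on $\overline\D$, holomorphic in $\D$, and satisfy $f(\bar z)=\overline{f(z)}$, with the supremum norm. An element of $\A$ is determined by its restriction to $I$. When we regard it as a function on $\R$, we mean this restriction extended by zero.

\begin{lemma}\label{TA}
$T$ is a bounded operator from $\A$ to $\A$.
\end{lemma}

\begin{proof}
For $t\in I$, let $m_t(z):=(z+t)/(1+tz)$, which maps $\overline\D$ onto itself. For $x\in I$ we have $y(m_t(x))=y(x)y(t)$, so $G(x,m_t(x))=G(0,t)$ by \eqref{y}. Moreover, $t\mapsto m_t(x)$ is a diffeomorphism of $I$ with derivative $(1-m_t(x)^2)/(1-t^2)$. Changing variables, we get
\[
Tg(x)=\int_I\frac{G(0,t)}{1-t^2}\,\left(1-m_t(x)^2\right)g(m_t(x))\,dt .
\]
The weight $G(0,t)/(1-t^2)$ is integrable, because $G(0,t)=O(\sqrt{1-t^2})$ near $\pm1$. For $g\in\A$, the function $(1-m_t^2)\,g\circ m_t$ lies in $\A$ and has norm at most $2\|g\|_\A$. So the integral, read for $x\in\overline\D$, defines an element of $\A$ of norm at most $C\|g\|_\A$.
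\end{proof}

For $0<\rho<1$, define $\B_\rho$ in the same way as $\A$, with the annulus $\{\rho\le|z|\le1\}$ in place of $\overline\D$. If $f\in\B_\rho$ has Laurent series $\sum_{n\in\mathbb Z}c_nz^n$, put
\[
\Pi f:=\sum_{n\ge0}c_nz^n=f-\sum_{n\ge1}c_{-n}z^{-n}.
\]
Since $|c_{-n}|\le\rho^n\|f\|_{\B_\rho}$, the last series converges uniformly near the unit circle. By the maximum principle, $\Pi:\B_\rho\to\A$ is bounded, with norm at most $1/(1-\rho)$. It is the identity on $\A$. It annihilates the functions that are holomorphic for $|z|>\rho$ and vanish at infinity.

Finally, we put $a_j:=(-1)^{j-1}$, and on $\mathcal P_k:=\{\Vxi\in I^k:\xi_1<\dots<\xi_k\}$ we define
\begin{equation}\label{F}
\begin{aligned}
\F(\Vxi)&:=\sum_{j=1}^kH(\xi_j,\xi_j)+\sum_{j=1}^k\sum_{l\ne j}a_ja_lG(\xi_j,\xi_l),\\
F_j(\Vxi,x)&:=2\pi H(\xi_j,x)+2\pi\sum_{l\ne j}a_ja_lG(\xi_l,x).
\end{aligned}
\end{equation}
As $G$ and $H$ are symmetric,
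\begin{equation}\label{grad}
\partial_xF_j(\Vxi,x)\big|_{x=\xi_j}=\pi\,\partial_{\xi_j}\F(\Vxi).
\end{equation}

\subsection{Outline of the proof of Theorem \ref{Branch}: Cancellation of poles}

We look for $u=\sum_ja_jPU_{\delta_j,\xi_j}+\ph$ with $\ph\in\A$. Equation \eqref{Eq} then reads
\[
\ph=T\Phi,\qquad\Phi:=\lambda\left(e^u-e^{-u}\right)-\sum_{j=1}^k\frac{2a_j\delta_j}{(\,\cdot-\xi_j)^2+\delta_j^2}.
\]
By Lemma \ref{PU}, $\Phi$ is meromorphic in $\D$, with at most simple poles at $\xi_j\pm i\delta_j$. Asking that its residues vanish gives $2k$ real equations for the $2k$ parameters $\delta_j,\xi_j$. When they hold, $\Phi=\Pi\Phi=\lambda\Pi(e^u-e^{-u})$. This expression only involves $e^{\pm u}$ near the unit circle, where nothing singular happens as $\delta_j\to0$. At $\lambda=0$ the resulting system reduces to $\ph=0$, $\Vde=0$, $\nabla\F(\Vxi)=0$. It can therefore be solved for small $\lambda$ once $\F$ has a non-degenerate critical point.

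\section{Choice of the concentration parameters and cancellation of the poles}\label{Sec:Poles}

Fix $\Vxi^*\in\mathcal P_k$, to be chosen in Section \ref{Sec:Points}. Take $r>0$ and $\rho\in(0,1)$ such that the discs $D_j:=\{|z-\xi_j^*|<r\}$ have disjoint closures contained in $\{|z|<\rho\}$. Our unknown ranges in the open set
\[
\mathcal O:=\left\{p=(\ph,\Vde,\Vxi)\in\A\times\R^k\times\R^k\;:\;\zeta_j:=\xi_j+i\delta_j\in D_j\ \text{ for } j=1,\dots,k\right\}.
\]
Here $\delta_j$ may be zero or negative. For $p\in\mathcal O$ we define
\[
\begin{gathered}
q_j(z):=(z-\xi_j)^2+\delta_j^2=(z-\zeta_j)(z-\bar\zeta_j),\\
h:=\ph+\pi\sum_{j=1}^ka_j\left(H(\zeta_j,\cdot)+H(\bar\zeta_j,\cdot)\right)\in\A,\qquad V:=e^h\prod_{j=1}^kq_j^{-a_j}.
\end{gathered}
\]
For $l\ne j$, the polynomial $q_l$ has no zeros in $D_j$ and is positive on $D_j\cap\R$. It thus has a holomorphic logarithm in $D_j$ which is real on $D_j\cap\R$. With this choice,
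\begin{equation}\label{w}
V^{a_j}=\frac{e^{w_j}}{q_j}\quad\text{in }D_j,\qquad\text{where}\quad w_j:=a_jh-\sum_{l\ne j}a_ja_l\log q_l,
\end{equation}
and $w_j$ is holomorphic in $D_j$ and real on $D_j\cap\R$. Consider the system
\begin{align}
\ph-\lambda\,T\,\Pi\left(V-V^{-1}\right)&=0,\label{S1}\\
2\delta_j-\lambda\,e^{\re w_j(\zeta_j)}&=0,\qquad j=1,\dots,k,\label{S2}\\
J_j(p):=\int_0^1\re w_j'(\xi_j+it\delta_j)\,dt&=0,\qquad j=1,\dots,k.\label{S3}
\end{align}

\begin{lemma}\label{Analytic}
The left-hand sides of \eqref{S1}--\eqref{S3} define a real-analytic map $\Psi:\R\times\mathcal O\to\A\times\R^k\times\R^k$.
\end{lemma}

\begin{proof}
The expression under the logarithm in $H(\zeta,\cdot)$ depends holomorphically on $\zeta\in\D$ in the supremum norm on $\overline\D$, and has positive real part. So $p\mapsto h\in\A$ is real-analytic. Each $q_j$ is a polynomial in $(\delta_j,\xi_j)$ and is invertible in $\B_\rho$. Products, inverses and exponentials are analytic in a Banach algebra, so $p\mapsto V-V^{-1}\in\B_\rho$ is real-analytic. Since $T\Pi:\B_\rho\to\A$ is linear and bounded by Lemma \ref{TA}, this settles \eqref{S1}.

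By Cauchy's formula, $(f,z)\mapsto f(z)$ is real-analytic on $\A\times\D$. Hence $w_j(z)$ and $w_j'(z)$ are real-analytic in $(p,z)\in\mathcal O\times D_j$, which settles \eqref{S2} and \eqref{S3}.
\end{proof}

\begin{prop}\label{Solution}
Suppose that $\lambda>0$ and $\Psi(\lambda,p)=0$. Then all $\delta_j$ are positive, and $u:=\sum_ja_jPU_{\delta_j,\xi_j}+\ph$ is a weak solution of \eqref{Eq}.
\end{prop}

\begin{proof}
Equation \eqref{S2} gives $\delta_j>0$, and Lemma \ref{PU} gives
\begin{equation}\label{u}
u=h-\sum_{j=1}^ka_j\log q_j,\qquad e^u=V\qquad\text{on }I.
\end{equation}
Since $w_j(\xi_j)$ is real, integrating $w_j'$ from $\xi_j$ to $\zeta_j$ yields $\im w_j(\zeta_j)=\delta_jJ_j(p)=0$. By \eqref{S2}, the function $\lambda e^{w_j}-2\delta_j$ therefore vanishes at $\zeta_j$, and by symmetry at $\bar\zeta_j$. These are the two simple zeros of $q_j$. Now let
\[
\Phi:=\lambda\left(V-V^{-1}\right)-\sum_{l=1}^k\frac{2a_l\delta_l}{q_l}.
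\]
All possible poles of $\Phi$ lie in the discs $D_j$. In $D_j$, by \eqref{w},
\[
\Phi=a_j\,\frac{\lambda e^{w_j}-2\delta_j}{q_j}-a_j\lambda q_je^{-w_j}-\sum_{l\ne j}\frac{2a_l\delta_l}{q_l},
\]
and each term is holomorphic. Thus $\Phi\in\A$. Since $\Pi(1/q_l)=0$, we obtain $\Phi=\Pi\Phi=\lambda\Pi(V-V^{-1})$, so \eqref{S1} says that $\ph=T\Phi$. We conclude that
\[
T\left(\lambda(e^u-e^{-u})\right)=T\Phi+\sum_{l=1}^ka_lT\left(\frac{2\delta_l}{q_l}\right)=\ph+\sum_{l=1}^ka_lPU_{\delta_l,\xi_l}=u.\qedhere
\]
\end{proof}

\section{Choice of the concentration points}\label{Sec:Points}

It is shown in \cite{DMP}, following \cite{BPW}, that $\F$ attains its maximum. We also need non-degeneracy. Both facts follow from identity \eqref{M} below, which is an instance of the classical inversion formula for Cauchy matrices (see \cite{S}) and which we prove directly.

\begin{prop}\label{Concave}
The function $\F$ has exactly one critical point in $\mathcal P_k$. It is a non-degenerate global maximum.
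\end{prop}

\begin{proof}
Write $\xi_j=-\cos2\theta_j$. This identifies $\mathcal P_k$ diffeomorphically with the convex set $\Theta:=\{0<\theta_1<\dots<\theta_k<\pi/2\}$, and $y(\xi_j)=\tan\theta_j$.

\medskip
\emph{Step 1: A doubly stochastic matrix.} Let $s_j:=a_j\tan\theta_j$ and expand in partial fractions:
\[
R(s):=\prod_{l=1}^k\frac{s+s_l}{s-s_l}=1+\sum_{l=1}^k\frac{b_l}{s-s_l},\qquad b_j=2s_j\prod_{l\ne j}\frac{s_j+s_l}{s_j-s_l}.
\]
The factor $(s_j+s_l)/(s_j-s_l)$ has the sign of $s_j^2-s_l^2$, that is, of $j-l$. So every $b_j$ has the same sign, namely $a_j(-1)^{k-j}=(-1)^{k-1}$. The product formula gives $R'(-s_j)=-1/b_j$, while the sum gives $R'(-s_j)=-\sum_lb_l/(s_j+s_l)^2$. Therefore, with $\beta_j:=|b_j|\cos^2\theta_j$,
\begin{equation}\label{M}
M_{jl}:=\frac{b_jb_l}{(s_j+s_l)^2}=\frac{\beta_j\beta_l}{\sin^2(a_j\theta_j+a_l\theta_l)}
\quad\text{satisfies}\quad M_{jl}=M_{lj}>0,\quad\sum_{l=1}^kM_{jl}=1.
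\end{equation}
By \eqref{y} we have $\log\beta_j=\log\sin2\theta_j+\pi\sum_{l\ne j}a_ja_lG(\xi_j,\xi_l)$. Also $\pi H(\xi_j,\xi_j)=\log(2\sin^22\theta_j)$. Hence
\begin{equation}\label{Fbeta}
\pi\F=\sum_{j=1}^k\log\beta_j+\sum_{j=1}^k\log(2\sin2\theta_j).
\end{equation}

\emph{Step 2: $\F\to-\infty$ at $\partial\Theta$.} Since $M_{jl}\le1$, we have $\beta_j\le1$ and $\beta_j\beta_{j+1}\le\sin^2(\theta_{j+1}-\theta_j)$. By \eqref{Fbeta}, $2^{-k}e^{\pi\F}$ is at most each of the numbers $\sin2\theta_j$ and $\sin^2(\theta_{j+1}-\theta_j)$. The smallest of these tends to zero at $\partial\Theta$. In particular, $\F$ attains its maximum.

\medskip
\emph{Step 3: The Hessian of $\F$ in $\Theta$ is negative definite.} Let primes denote derivatives along a straight line in $\Theta$. Differentiate $\sum_{j,l}M_{jl}=k$ twice. Using $(-\log\sin^2)''>0$ and \eqref{M}, we get
\[
\begin{aligned}
0&=\sum_{j,l}M_{jl}\left[(\log M_{jl})''+\big((\log M_{jl})'\big)^2\right]\\
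&\ge\sum_{j,l}M_{jl}\left[(\log\beta_j)''+(\log\beta_l)''\right]=2\sum_j(\log\beta_j)''.
\end{aligned}
\]
So the first sum in \eqref{Fbeta} is concave. The second has a diagonal Hessian with entries $-4/\sin^22\theta_j<0$. It follows that the maximum is the only critical point and is non-degenerate. Neither property depends on the coordinates.
\end{proof}

\section{Proof of the main Theorems}\label{Sec:Proofs}

From now on, $\Vxi^*$ is the critical point given by Proposition \ref{Concave}.

\begin{proof}[Proof of Theorem \ref{Branch}]
We have $\Psi(0,p)=(\ph,2\Vde,J(p))$, where $J=(J_1,\dots,J_k)$. If $p=(0,0,\Vxi)$, then $w_j=F_j(\Vxi,\cdot)$ on $D_j\cap\R$, so $J(0,0,\Vxi)=\pi\nabla\F(\Vxi)$ by \eqref{grad}. Hence $p^*:=(0,0,\Vxi^*)$ satisfies $\Psi(0,p^*)=0$, and
\[
D_p\Psi(0,p^*)=\begin{pmatrix}\mathrm{Id}&0&0\\0&2\,\mathrm{Id}&0\\ \ast&\ast&\pi D^2\F(\Vxi^*)\end{pmatrix}
\]
is invertible by Proposition \ref{Concave}. By Lemma \ref{Analytic} and the analytic implicit function theorem, there is a real-analytic curve $p(\lambda)=(\ph_\lambda,\Vde(\lambda),\Vxi(\lambda))\in\mathcal O$, $|\lambda|<\lambda_0$, with $p(0)=p^*$ and $\Psi(\lambda,p(\lambda))=0$. By \eqref{S1} and \eqref{Reg}, the map $\lambda\mapsto\ph_\lambda$ is also real-analytic with values in $X_0^{1/2}(I)\cap C^{0,1/2}(\R)$. Proposition \ref{Solution} gives the remaining assertions.
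\end{proof}

To count nodal regions we need a lower bound on the slope of the limit profile. We obtain it from an identity, by a one-dimensional form of the Hopf differential argument used for Ginzburg-Landau vortices in \cite{BBH}.

\begin{lemma}\label{Slope}
Let $\Vxi\in\mathcal P_k$ be a critical point of $\F$, and let $u_0:=2\pi\sum_ja_jG_{\xi_j}$. Then
\begin{equation}\label{slope}
\frac14u_0'(x)^2=\frac{k}{1-x^2}+\sum_{j=1}^k\frac1{(x-\xi_j)^2},\qquad x\in I\setminus\{\xi_1,\dots,\xi_k\}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{y} and using $y'=y/(1-x^2)$, we find $\pi\sqrt{1-x^2}\,G_\xi'(x)=-\sqrt{1-\xi^2}/(x-\xi)$. Hence
\[
Q(x):=(1-x^2)\bigg(\frac14u_0'(x)^2-\sum_j\frac1{(x-\xi_j)^2}\bigg)
=\bigg(\sum_j\frac{a_j\sqrt{1-\xi_j^2}}{x-\xi_j}\bigg)^2+\sum_j\frac{x^2-1}{(x-\xi_j)^2}.
\]
This rational function tends to $k$ at infinity, and its only possible poles are the $\xi_j$. Near $\xi_j$ we have $a_ju_0(x)=F_j(\Vxi,x)-2\log|x-\xi_j|$. By \eqref{grad} and criticality,
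\[
\frac{a_j}2\,u_0'(x)=-\frac1{x-\xi_j}+O(|x-\xi_j|),
\]
so $Q$ is bounded near $\xi_j$. Thus $Q$ has no poles, and $Q\equiv k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $u_\lambda$ be the solutions just constructed, and let $u_0:=2\pi\sum_ja_jG_{\xi_j^*}$. The quantities $\zeta_j,q_j,w_j$ now refer to $p(\lambda)$.

\medskip
\emph{Step 1: Convergence.} We have $\ph_\lambda\to0$ in $C^{0,1/2}(\R)$. Also $\ph_\lambda\to0$ in $\A$, and hence in $C^\infty_{loc}(I)$ by Cauchy's estimates. By \eqref{u},
\[
u_\lambda(x)-\ph_\lambda(x)=\sum_{j=1}^ka_j\left(\pi H(\zeta_j,x)+\pi H(\bar\zeta_j,x)-\log q_j(x)\right),\qquad x\in\bar I.
\]
Write $x=-\cos2\theta$ with $\theta\in[0,\pi/2]$, so that $\sqrt{1-x^2}=\sin2\theta$. For $x$ outside any fixed neighbourhood of $\{\xi_1^*,\dots,\xi_k^*\}$ and $|\lambda|$ small, the right-hand side is smooth in $(\lambda,\theta)$, up to $\theta=0$ and $\theta=\pi/2$. At $\lambda=0$ it equals $u_0$. Since $x\mapsto\theta$ belongs to $C^\infty(I)\cap C^{0,1/2}(\bar I)$, we conclude that $u_\lambda\to u_0$ in both of the stated topologies.

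\medskip
\emph{Step 2: Behaviour near the peaks.} By \eqref{w} and \eqref{u}, there is a constant $C$ such that, for all small $\lambda>0$,
\[
a_ju_\lambda(x)=w_j(x)-\log q_j(x)\ge-C-\log\left((x-\xi_j(\lambda))^2+\delta_j(\lambda)^2\right)\qquad\text{if }|x-\xi_j^*|\le r/2.
\]
Taking $x=\xi_j(\lambda)$ proves \eqref{blowup}. Now fix $\eps\in(0,r/2)$ with $2\eps^2<e^{-C}$. For small $\lambda$ we have $q_j\le2\eps^2$ on $[\xi_j^*-\eps,\xi_j^*+\eps]$, so $a_ju_\lambda>0$ on this interval.

\medskip
\emph{Step 3: Nodal regions.} Lemma \ref{Slope} gives $|u_0'(x)|\ge2/\sqrt{1-x^2}$. By Step 1, for small $\lambda$ the derivative $u_\lambda'$ does not vanish on $[\xi_j^*+\eps,\xi_{j+1}^*-\eps]$, $1\le j\le k-1$. By Step 2, $u_\lambda$ has opposite signs at the ends of each such interval. It therefore has exactly one zero in each.

On $(-1,\xi_1^*-\eps]$ the derivative $u_0'$ has constant sign, and integration from $-1$ gives $|u_0(x)|\ge\sqrt{1+x}$. Since $u_\lambda(-1)=u_0(-1)=0$, the $C^{0,1/2}$ convergence gives $|u_\lambda(x)-u_0(x)|\le\frac12\sqrt{1+x}$ there for small $\lambda$. So $u_\lambda$ has no zero in $(-1,\xi_1^*-\eps]$, and in the same way none in $[\xi_k^*+\eps,1)$.

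After decreasing $\lambda_0$, each $u_\lambda$ thus has exactly $k-1$ zeros in $I$, and hence exactly $k$ nodal regions.
\end{proof}

\section*{Appendix: Other choices of the signs}

The function $\F$ in \eqref{F} makes sense for arbitrary $a_1,\dots,a_k\in\{-1,1\}$. The following statement was obtained in \cite[Appendix]{DMP} for $k\le2$ and conjectured there for $k\ge3$. For related non-existence results in planar domains, with all signs equal, see \cite{BT}.

\begin{cor}
If the signs $a_j$ alternate, the global maximum is the only critical point of $\F$ in $\mathcal P_k$. Otherwise $\F$ has no critical point in $\mathcal P_k$.
\end{cor}

\begin{proof}
Reversing all the signs does not change $\F$, so the first assertion is Proposition \ref{Concave}. For the second, observe that \eqref{grad} and the proof of Lemma \ref{Slope} hold for any signs. Suppose that $\Vxi$ is critical and $a_j=a_{j+1}$. Then $a_ju_0\to+\infty$ at both ends of $(\xi_j,\xi_{j+1})$, so $u_0'$ vanishes somewhere in this interval. This contradicts \eqref{slope}.
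\end{proof}

\end{document}
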